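# Rich Priors, Patience, and Misspecified Beliefs about Time Lags

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Bayesian agent who misjudges the delay between actions and outcomes credits outcomes to the wrong actions. Li and Pei (2020) construct finitely supported priors under which this error produces highly inefficient action cycles. We show that such cycles are impossible when the prior has a smooth positive density. For all true and perceived lags, and more generally in noisy environments where the past has a bounded effect, the agent almost surely earns at least the steady-state payoff of every action he takes infinitely often. With an independent prior, a patient agent who ignores delays altogether does nearly as well as his best constant action. The required patience can be extreme: escaping a capability trap takes a planning horizon that is doubly exponential in the delay. The efficiency result rests on an inequality for the Gittins index that is uniform in the discount factor.

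## 1 Introduction

We ask whether a Bayesian decision maker must know when his actions take effect in order to learn which action is best.

People often misjudge delays. A manager who expects maintenance to pay off at once will credit its benefits to whatever he is doing when they arrive. Repenning and Sterman (2002) argue that attribution errors lead organizations into *capability traps*, in which they stop investing in their own productivity.

Li and Pei (2020) formalize this error. Outcomes depend on the action taken $k^*$ periods ago, but the agent is sure that the lag is $k'$. They show that his action can cycle forever, with the optimal action taken arbitrarily rarely. Their construction uses a specially designed prior with three states. It leaves open what happens under standard priors, such as the uniform one, and whether an agent who experiments enough can overcome the error.

We keep their agent and give him any prior with a smooth positive density over all maps from actions to outcome distributions. We allow the true environment to have pure lags, distributed lags, or hidden state variables. It need only be noisy, with a bounded effect of the past on the total payoff from any constant action.

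Theorem 1 shows that cycles never hurt. For every perceived lag, discount factor and optimal strategy, the long-run average payoff is almost surely at least the steady-state payoff of every action taken infinitely often. In the environment of Li and Pei, the optimal action is therefore either abandoned or taken with frequency one.

Theorem 2 shows that patience makes abandonment unlikely. If the prior is independent across actions, an agent who follows the Gittins index earns nearly the best steady-state payoff, or more, with probability tending to one as he becomes patient. This covers every optimal strategy of an agent who ignores delays. Proposition 1 removes independence when there are two actions and two outcomes, the case in which Li and Pei build their construction.

There are two difficulties. First, action frequencies do not determine beliefs, because the order of actions determines which outcomes are misattributed. Second, abundant experimentation is not enough. Suppose the true lag is one and the perceived lag is zero. An agent who alternates between two actions for a long time and then commits is nearly optimal by his own lights when he is patient. Yet he almost always commits to the worse action. A proof must therefore use the exact timing of the agent's experiments.

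Our approach is to show that each trial of an undervalued action has a chance, bounded away from zero, of turning into permanent adoption. A short lucky streak keeps the agent on the action until its delayed effects arrive, and those effects then keep him there. The main work is to bound the length of the required streak uniformly over sample sizes and, for Theorem 2, over discount factors.

We apply the results to an investment that pays only after it has been sustained for $L$ periods. Theorem 3 shows that the planning horizon at which the agent escapes the trap is $\exp(\exp(\Theta(L)))$. Thus the dependence on the delay in Theorem 2 has the right order.

Our work belongs to the literature on misspecified learning. Esponda and Pouzo (2016), Esponda, Pouzo and Yamamoto (2021), and Fudenberg, Lanzani and Strack (2021) study environments without history dependence. Nyarko (1991), Fudenberg, Romanyuk and Strack (2017), and Li and Oikonomou (2024) exhibit cycles. With history dependence, Esponda and Pouzo (2021) study steady states. Satpathy (2026) shows that coarse Q-learning with logit choice can cycle, and can permanently reject a technology that requires practice. We obtain payoff guarantees for Bayesian learning without assuming that behavior converges.

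In online learning, de Farias and Megiddo (2006), Arora, Dekel and Tewari (2012), and Fiez, Sekar and Ratliff (2018) compete with the best constant action by deliberately holding actions fixed over long blocks. Our agent takes no such precaution. His behavior is closer to the cumulative satisficing of Gilboa and Schmeidler (1996), with the index serving as an aspiration level. Our bound on the value of an experiment is in the spirit of Fudenberg and Levine (1993). Our index inequality is related to the monotonicity results of Yao (2006), who also uses a randomization argument, and Yu (2011).

## 2 Model

In each period $t=1,2,\dots$, an agent takes an action $a_t\in A$ and then observes an outcome $y_t\in Y$. Both sets are finite. His payoff is $v(y_t)\in[0,1]$, normalized so that $v(y^-)=0$ and $v(y^+)=1$ for some outcomes $y^-$ and $y^+$. We extend $v$ linearly to $\Delta(Y)$. The history $h^t$ lists past actions and outcomes, including exogenous actions before period 1. An *environment* specifies the true distribution of $y_t$ given $(h^t,a_t)$.

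**Stable Environment.** *An environment is $(\eta,L)$-stable, where $\eta>0$ and $L\ge0$, if:*

1. *every outcome has probability at least $\eta$ at every $(h^t,a_t)$;*
2. *for each action $a$ there is a number $u(a)$ such that, from any history and for any $j$, taking $a$ in the next $j$ periods yields an expected total payoff within $L$ of $j\,u(a)$.*

We call $u(a)$ the *steady-state payoff* of $a$, and write $u^*=u(a^*)=\max_a u(a)$.

In a *lag environment*, $y_t$ has distribution $\sum_{j=0}^k\beta_jF^*(\cdot|a_{t-j})$. Here $\beta$ is a probability vector, each $F^*(\cdot|a)$ has full support, and the numbers $u(a)=v(F^*(\cdot|a))$ are distinct. Such an environment is stable with $L=\sum_j j\beta_j$. The baseline model of Li and Pei has $\beta_{k^*}=1$.

The agent believes that $y_t$ is drawn from $\theta_{a_{t-k'}}$, where $k'\ge0$ is fixed and the state $\theta=(\theta_a)_{a\in A}\in\Delta(Y)^A$ is unknown. We say that he *credits* $y_t$ to the action $a_{t-k'}$.

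**Smooth Prior Belief.** *A prior is smooth if it has a density $\rho$ that is strictly positive and continuously differentiable on the closed set $\Delta(Y)^A$. It is independent if $\rho(\theta)=\prod_a\rho_a(\theta_a)$.*

The *record* of action $a$ is the vector $\alpha_a$, where $\alpha_a(y)$ is one plus the number of times $y$ has been credited to $a$. Its size and mean are
$$n_a=\sum_y\alpha_a(y),\qquad m_a=\frac1{n_a}\sum_y\alpha_a(y)v(y).$$

A strategy is *optimal* if at every $h^t$ it maximizes the agent's expectation of $\sum_{s\ge0}\delta^sv(\theta_{a_{t+s}})$, where $\delta\in[0,1)$. This is equivalent to the objective of Li and Pei when $\delta>0$ or $k'=0$. We call $1/(1-\delta)$ the *planning horizon* and write
$$\Lambda=\log\frac1{1-\delta}.$$

Under an independent prior, the *Gittins index* of $a$ is
$$G_a=\sup_{\tau\ge1}\frac{\mathbb E\big[\sum_{j=0}^{\tau-1}\delta^jv(\theta_a)\big]}{\mathbb E\big[\sum_{j=0}^{\tau-1}\delta^j\big]},$$
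where expectations use the current posterior and $\tau$ ranges over stopping times for further draws from $\theta_a$. An *index strategy* always takes an action with the highest index. When $k'=0$, the optimal strategies are exactly the index strategies (Gittins and Jones, 1974; Banks and Sundaram, 1992).

**Remark:** Stability also holds when outcomes have full support and depend on the action and a hidden finite state, provided that the state's Markov chain has a single recurrent class under each constant action. The state could be a stock of skill or maintenance.

## 3 Results

Our first result allows correlated priors and any degree of patience.

**Theorem 1.** *Suppose the environment is stable and the prior is smooth. For every $\delta\in[0,1)$, every $k'$ and every optimal strategy, almost surely*
$$\liminf_{t\to\infty}\frac1t\sum_{s=1}^tv(y_s)\ \ge\ \max\{u(a):a\text{ is taken infinitely often}\}.\tag{3.1}$$

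The proof is in Appendix B. A cycle can persist only if it pays at least as much as each of its actions would pay alone.

In a lag environment, the strong law for martingales gives $\frac1t\sum_{s\le t}[v(y_s)-u(a_s)]\to0$. Combining this with (3.1) yields the following.

**Corollary 3.1.** *In a lag environment with a smooth prior, under every optimal strategy, almost surely one action has asymptotic frequency one. It is the best of the actions taken infinitely often.*

The only remaining source of inefficiency is that the agent may stop trying $a^*$. This also happens under correct specification (Rothschild, 1974), where patience makes it unlikely. Our second result shows that patience works under misspecification as well.

**Theorem 2.** *Fix an independent smooth prior, a perceived lag $k'$, and $\eta,\varepsilon>0$. There exist $C$ and $\bar\delta<1$ with the following property. For every $\delta\ge\bar\delta$, every $L$, every $(\eta,L)$-stable environment and every index strategy,*
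$$\Pr\Big[\sum_{s=1}^tv(y_s)\ge(u^*-\varepsilon)t-C\Lambda\ \text{ for all }t\Big]\ \ge\ 1-\exp\big(-\Lambda e^{-C(L+1)}\big).\tag{3.2}$$
*In particular, this holds for every optimal strategy when $k'=0$.*

The proof is in Appendix C. The guarantee applies within the agent's planning horizon. On the event in (3.2), summation by parts shows that his realized normalized discounted payoff is at least $u^*-\varepsilon-C(1-\delta)\Lambda$.

In a lag environment, take $\varepsilon$ smaller than the gap between the two best actions. On the event in (3.2), $a^*$ is then almost surely taken infinitely often, so Corollary 3.1 applies.

**Corollary 3.2.** *Fix a lag environment and an independent smooth prior, and let $k'=0$. There is $\kappa>0$ such that, for $\delta$ close to one, every optimal strategy takes $a^*$ with asymptotic frequency one with probability at least $1-(1-\delta)^\kappa$.*

**Illustrative Example:** Let $A=\{0,1\}$, $k^*=1$, $k'=0$ and $u(0)>u(1)$. Outcomes are successes or failures. In the construction of Li and Pei, the agent mainly entertains two states, with success probabilities $(2\zeta,\zeta)$ and $(3\zeta,4\zeta)$ for a small $\zeta$. A success under action 0 favors the second state, in which action 1 is better. Good results therefore drive him away from the good action.

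Under the uniform prior, a myopic agent instead takes the action with the higher $m_a$. Only the first outcome in each spell of consecutive uses is misattributed. Suppose he starts a spell of action 0 with $m_0\le u(0)-\varepsilon$. He stays as long as the average payoff in the spell exceeds the initial $m_0$. This asks a random walk with positive drift to stay positive, which has probability bounded away from zero. So he almost surely starts only finitely many such spells.

A patient agent compares indices instead of means. Lemma C.2 shows that, uniformly in $\delta$, crediting $y$ to an action changes its index from $G$ to a value $G'$ with
$$(n+1)G'\ \ge\ nG+v(y)-Cn^{-1/5},\tag{3.3}$$
where $n$ is the size of its record. The index thus responds to data almost as favorably as a sample mean does, and the same argument applies.

The index of the best action starts near one. It needs a number of trials of order at least $\Lambda$ to cross a fixed interval below $u^*$. Each trial becomes permanent with probability at least $e^{-C(L+1)}$. This gives (3.2).

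## 4 Application: Capability Traps

A manager chooses between production (action 0) and investment (action 1). Outcomes are successes or failures. Fix $0<p_l<p_m<p_h<1$.

- Production succeeds with probability $p_m$.
- Investment succeeds with probability $p_h$ if he also invested in each of the previous $L\ge1$ periods, and with probability $p_l$ otherwise.

This environment is $(\min\{p_l,1-p_h\},L)$-stable, with $u(0)=p_m$ and $u(1)=p_h$. The manager has a uniform prior and ignores the delay, so $k'=0$.

**Theorem 3.** *There exist $C>c>0$ and $\bar\delta<1$, depending only on $(p_l,p_m,p_h)$, such that for every $\delta\ge\bar\delta$, every $L\ge1$ and every optimal strategy:*

1. *If $\frac1{1-\delta}\ge\exp(e^{CL})$, then with probability at least $1-1/\Lambda$ the long-run average payoff is $p_h$.*
2. *If $\frac1{1-\delta}\le\exp(e^{cL})$, then with probability at least $1-1/\Lambda$ the manager invests at most $C\Lambda$ times, and the long-run average payoff is $p_m$.*

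The proof is in Appendix D. The two exponentials have different sources. The number of experiments with an apparently inferior action is logarithmic in the planning horizon. The chance that an experiment lasts long enough to reveal the benefit is exponentially small in $L$. A manager who knew the delay could test investment in a single spell with length of order $L$.

The loss $p_h-p_m$ can be arbitrarily close to one. So neglected delays can be very costly even under a uniform prior, although the cost comes from abandonment and not from cycles.

## 5 Discussions

**Correlated priors:** Optimal strategies under a correlated prior need not follow an index. With two actions and two outcomes, we show in Appendix E that they follow one up to an error of order $1/n_a$, uniformly in $\delta$. This suffices for efficiency.

**Proposition 1.** *Let $|A|=|Y|=2$ and $k'=0$. Fix any smooth prior, a stable environment with distinct steady-state payoffs, and $\varepsilon>0$. There exist $C,\kappa>0$ such that, for $\delta$ close to one and every optimal strategy, the event in (3.2) has probability at least $1-(1-\delta)^\kappa$. Hence Corollary 3.2 holds in this case without independence.*

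**Strategic opponents:** Suppose the agent faces an opponent who conditions only on his last $L$ actions and plays a unique best reply whenever they coincide. If outcomes have full support, the environment is stable and $u^*$ is the pure Stackelberg payoff. By Theorem 2, a patient agent who is unaware of the opponent approximately secures this payoff.

**Cases not covered:** Theorem 1 applies to all smooth priors and perceived lags. We have not proved patient efficiency for exactly optimal strategies when $k'>0$, or for correlated priors outside Proposition 1. Theorem 3 shows that doubly exponential patience is needed among stable environments, but pure lags may require less.

## A Probability Tools

Throughout, $C$ and $c$ denote positive constants that may change from line to line. Unless stated otherwise, they depend only on $A,Y,v,\rho,k',\eta$ and the $\varepsilon\in(0,1)$ under discussion. We consider pure strategies, since we can condition on the agent's private randomization.

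The posterior is proportional to $\rho$ times the product of the Dirichlet distributions $\mathrm{Dir}(\alpha_a)$. We write $\mathbb E_0$ and $\Pr_0$ for this product, and $\mu_a$ for the posterior mean of $v(\theta_a)$.

One can generate $\theta\sim\mathrm{Dir}(\alpha)$ by giving the $n$ entries of the record independent standard exponential weights and normalizing. Let $e_y$ be the unit vector at $y$. Adding one entry shows that, if $B\sim\mathrm{Beta}(1,n)$ is independent of $\theta$, then
$$\theta'=(1-B)\theta+Be_y\sim\mathrm{Dir}(\alpha+e_y),\qquad Q=\frac B{\theta'(y)}\sim\mathrm{Beta}(1,\alpha(y)),\tag{A.1}$$
and $Q$ is independent of $\theta'$.

**Lemma A.1.**

1. *For Lipschitz $f$ and $g$, $|\mathrm{Cov}_0(f(\theta_a),g(\theta_a))|\le\mathrm{Lip}(f)\,\mathrm{Lip}(g)/n_a$.*
2. *$|\mu_a-m_a|\le C/n_a$.*
3. *Crediting $y$ to $b$ changes $\mu_a$ by $[\mathbf 1\{a=b\}(v(y)-m_a)+o(1)]/n_a$, where $o(1)\to0$ as $n_b\to\infty$, uniformly over records.*

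*Proof.* Part 1 follows from the Cauchy–Schwarz inequality and $\mathbb E_0\|\theta_a-\mathbb E_0\theta_a\|^2\le1/n_a$.

Let $\Gamma_af=\sum_y\theta_a(y)(v(y)-v(\theta_a))\,\partial f/\partial\theta_a(y)$. The integration-by-parts identity
$$n_a\mathbb E_0[(v(\theta_a)-m_a)f]=\mathbb E_0[\Gamma_af]$$
holds for monomials by the Dirichlet moment formula, and for $C^1$ functions by approximation. Hence $\mu_a=m_a+\psi_a/n_a$, where $\psi_a=\mathbb E_0[\Gamma_a\rho]/\mathbb E_0[\rho]$ is bounded. Both $\rho$ and $\Gamma_a\rho$ are uniformly continuous, so (A.1) shows that crediting an outcome to $b$ changes $\psi_a$ by $o(1)$. Parts 2 and 3 follow. ∎

The next lemma concerns the true environment. Fix an action $a$, a history $h^t$ and an integer $M$, and let $w=u(a)-\varepsilon$. A finite or infinite continuation from $h^t$ is *favorable* if its outcomes satisfy three conditions:

- every outcome credited to an action other than $a$ is $y^-$;
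- the first $M$ outcomes credited to $a$ are $y^+$;
- for every $j$, the first $j$ outcomes credited to $a$ have average payoff at least $w$.

**Lemma A.2.** *Let $M\ge6(L+1)/\varepsilon^3$. Suppose a strategy takes actions other than $a$ at most $J$ times as long as the continuation has been favorable. Then the continuation is favorable forever with probability at least $\eta^{(J+1)(M+k'+2)}$.*

*Proof.* First suppose $a$ is taken forever from some history. Divide time into blocks of length $\ell=\lceil2(L+1)/\varepsilon\rceil$, and let $Z_i$ be the sum of $v(y)-w$ over block $i$. It has conditional mean at least $\varepsilon\ell/2$ and lies in an interval of length $\ell$. By Hoeffding's lemma, $\exp(-\frac{4\varepsilon}\ell\sum_{i\le j}Z_i)$ is a supermartingale. By the maximal inequality, with probability at least $1-e^{-4}\ge\eta$, all the sums $\sum_{i\le j}Z_i$ exceed $-\ell/\varepsilon$. On this event all partial sums of $v(y)-w$ are at least $-2\ell/\varepsilon\ge-M\varepsilon$.

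Now consider the given strategy. Call period $s$ *settled* if $s\ge t+M+k'$ and $a_{s-M-k'}=\dots=a_s=a$. Subject the continuation to the following tests.

- Each unsettled period is one test. It is passed if the outcome is $y^+$ when credited to $a$, and $y^-$ otherwise.
- Each maximal stretch of settled periods is one test. It is passed if the partial sums of $v(y)-w$ within the stretch stay at or above $-M\varepsilon$.

Each test is passed with conditional probability at least $\eta$. Every settled stretch is immediately preceded by $M$ unsettled periods credited to $a$. If those tests are passed, they contribute at least $M\varepsilon$ to the sum of $v(y)-w$. So the continuation stays favorable while all tests are passed.

In that case there are at most $(J+1)(M+k'+1)$ unsettled periods and at most $J+1$ settled stretches. The bound follows. ∎

## B Proof of Theorem 1

In this appendix, constants may also depend on $\delta$ and $L$. Let $\mathbb E_t$ be the agent's expectation at $h^t$. Given his continuation strategy, let $q_{s,b}(\theta)$ be the probability that $a_{t+s}=b$ in state $\theta$ of his model. Since $a_{t+s}$ depends on only $s$ new outcomes, $q_{s,b}$ is Lipschitz with constant $Cs$.

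**Lemma B.1.** *There is a constant $D$ such that $|\mu_a-m_a|\le D/n_a$ always, and whenever an optimal strategy takes $a$,*
$$\mu_a\ge\mu_b-\frac D{n_a}\quad\text{and}\quad m_a\ge m_b-\frac D{n_a}-\frac D{n_b}\qquad\text{for all }b.\tag{B.1}$$

*Proof.* Let $U_y(\theta)$ be the expected value of $\sum_{s\ge1}\delta^sv(\theta_{a_{t+s}})$ in state $\theta$, given that the outcome credited to today's action is $y$. These functions are bounded and uniformly Lipschitz.

The agent could take $b$, draw a fictitious outcome $y$ with probability $\mathbb E_0\theta_a(y)$, and continue as if he had taken $a$ and obtained $y$. Optimality gives
$$\mu_b-\mu_a\le\sum_y\frac{\mathbb E_0[(\theta_a(y)-\mathbb E_0\theta_a(y))\,\rho U_y]}{\mathbb E_0\rho}\le\frac C{n_a}.$$
The last step applies Lemma A.1(1) conditional on $\theta_{-a}$. Lemma A.1(2) gives the remaining claims. ∎

Fix $S\subseteq A$, $a\in S$ and $\varepsilon\in(0,1)$. Given a number $n_0$, call $h^t$ a *trial* if:

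- $a$ is taken at $h^t$, and $\varepsilon\le m_a\le u(a)-3\varepsilon$;
- the previous $k'$ actions lie in $S$, and $n_b\ge n_0$ for all $b\in S$.

**Lemma B.2.** *There exist $n_0$ and $p>0$ such that, after any trial, with probability at least $p$ one of the following occurs. Either an action outside $S$ is taken, or $a$ is taken in all but finitely many periods and $\liminf m_a\ge u(a)-\varepsilon$.*

*Proof.* We choose constants $R,H,J,M,n_0$ in that order, with $R>k'$ and $H=(8R+4D)/\varepsilon$. The notation $o(1)$ refers to $n_0\to\infty$.

Let $n=n_a$ and $x=m_a$ at the trial. Call $b\in S\setminus\{a\}$ *heavy* if $n_b\ge Hn$ at the trial, and *light* otherwise. If some string of at most $R$ outcomes leads to an action outside $S$, the conclusion holds with $p=\eta^R$. So assume that none does.

**Step 1:** We show that some string of at most $R$ outcomes leads to a history at which
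$$\mu_a-\mu_b\ge\frac\varepsilon{2n}\quad\text{for every heavy }b.\tag{B.2}$$

If there are no heavy actions, take the empty string. Otherwise let $b_0$ be a heavy action with the highest posterior mean at the trial, and let $X_s=\mu_a-\mu_{b_0}$ in period $t+s$. Within $R$ periods, the posterior mean of each heavy action moves by at most $2R/(Hn)\le\varepsilon/(4n)$, by Lemma A.1(3). It therefore suffices to reach $X_s\ge\varepsilon/n$ for some $s\le R$. Suppose no string does so.

Suppose $a$ is taken in period $t+s$, where $s<R-k'$. If the next $k'+1$ outcomes are $y^+$, at least one is credited to $a$. Then $\mu_a$ rises by at least $(3\varepsilon-o(1))/n$, and $X$ rises by at least $2\varepsilon/n$. Hence $X_s\le-\varepsilon/n$ whenever $a$ is taken at such a date, including at $s=0$.

At all dates we have $X_s\le(\varepsilon+4D+s)/n$, because $m_a-m_{b_0}$ moves by at most $1/n$ per period. Writing $r_b=v(\theta_b)-v(\theta_{b_0})$, we obtain
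$$\sum_s\delta^s\mathbb E_t[q_{s,a}r_a]=\sum_s\delta^s\mathbb E_t[\mathbf 1\{a_{t+s}=a\}X_s]\le-\frac\varepsilon n+\frac Cn\sum_{s\ge R-k'}(s+1)\delta^s.\tag{B.3}$$

Consider the following deviation. The agent privately draws $\tilde\theta\sim\mathrm{Dir}(\alpha_a)$. He runs his strategy with every future outcome that it would credit to $a$ replaced by a draw from $\tilde\theta$, and he takes $b_0$ whenever it calls for $a$. Optimality implies
$$0\le\sum_s\delta^s\mathbb E_t[q_{s,a}r_a]+\sum_s\delta^s\sum_{b\ne a}\mathbb E_t\Big[r_b\big(q_{s,b}(\theta)-q_{s,b}(\tilde\theta,\theta_{-a})\big)\Big].\tag{B.4}$$

Conditional on $\theta_{-a}$, the posterior of $\theta_a$ is $\mathrm{Dir}(\alpha_a)$ reweighted by $\rho$. By Lemma A.1(1), each expectation in the double sum is at most $Cs\,\mathbb E_t|r_b|/n$.

If $s\le R$ and $q_{s,b}$ is not identically zero, then $b\in S$ and $b$ is taken on some string within $R$ periods. By (B.1), $m_b\ge m_{b_0}-o(1)$ at the trial. Also $m_b\le m_a+o(1)\le m_{b_0}+o(1)$, because $a$ is taken at the trial and $X_0<\varepsilon/n$. Posterior variances on $S$ are $o(1)$, so $\mathbb E_t|r_b|=o(1)$. For $s>R$ we use $|r_b|\le1$.

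Combining (B.3) and (B.4) gives
$$\varepsilon\le C\sum_{s\ge R-k'}(s+1)\delta^s+o(1),$$
where $C$ does not depend on $R$. This is false when $R$, and then $n_0$, is large.

Let $h^{t_1}$ be the history reached in Step 1. Steps 2 and 3 concern favorable continuations from $h^{t_1}$ along which actions have stayed in $S$.

**Step 2:** We bound the number of times light actions are taken. At $t_1$ we have $x-R/n\le m_a\le u(a)-\varepsilon$, so $m_a$ never falls below $x-R/n$ afterwards.

Let $b$ be light, with size $\nu<Hn$ at the trial, and put $D_1=(R+D)(H+1)$. By (B.1), $m_b\le x+D_1/\nu$ at $t_1$, and $b$ can later be taken only if $m_b\ge x-D_1/\nu$. After $j$ outcomes $y^-$ have been credited to $b$, this requires
$$\Big(x+\frac{D_1}\nu\Big)\frac{\nu+R}{\nu+R+j}\ge x-\frac{D_1}\nu.$$
For large $n_0$ this forces $j\le8D_1/\varepsilon$. Light actions are therefore taken at most $J=|A|\lceil8D_1/\varepsilon+k'+1\rceil$ times. This bound does not depend on $M$.

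**Step 3:** We show that no heavy action is taken if $M>\max\{4D/\varepsilon,\,6(L+1)/\varepsilon^3\}$. Suppose otherwise, and consider the first date at which a heavy action $b$ is taken.

If fewer than $M$ outcomes have been credited to $a$ since $t_1$, then at most $M+J+k'$ periods have elapsed. In these periods $a$ received only $y^+$ and other actions received only $y^-$. Lemma A.1(3) and (B.2) give $\mu_a-\mu_b\ge(\varepsilon/2-o(1))/n>D/n_b$. This contradicts (B.1).

Otherwise $m_a$ exceeds its value at $t_1$ by at least
$$(2\varepsilon-o(1))\frac M{n+R+M}\ge\frac{\varepsilon M}n.$$
At $t_1$, (B.2) gives $m_b\le m_a+2D/n$, and $m_b$ has not risen since. Hence $m_a-m_b>2D/n$, which again contradicts (B.1).

Finally, modify the strategy to take $a$ forever from the first date at which it would leave $S$. Lemma A.2 applies to the modified strategy at $h^{t_1}$, and that history is reached with probability at least $\eta^R$. The lemma follows with $p=\eta^{R+(J+1)(M+k'+2)}$. ∎

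*Proof of Theorem 1.* Fix $S$, $a\in S$, a rational $\varepsilon\in(0,1)$ and a date $t_0$. Let $\mathcal E$ be the event that:

- $S$ is the set of actions taken infinitely often, and no other action is taken after $t_0$;
- $a$ is taken infinitely often with $\varepsilon\le m_a\le u(a)-3\varepsilon$.

On $\mathcal E$ there are infinitely many trials after $t_0$. At each of them $\Pr(\mathcal E|h^t)\le1-p$, by Lemma B.2. Lévy's zero-one law gives $\Pr(\mathcal E)=0$.

Now let $a$ be any action taken infinitely often. Every outcome has conditional expected payoff at least $\eta$, so $\liminf m_a\ge\eta$ almost surely. Taking a countable union of the events above shows that $\liminf m_a\ge u(a)$ along the dates at which $a$ is taken. At most $k'+1$ outcomes are credited to $a$ between two consecutive such dates, so the bound holds along all dates.

By (B.1) and the same reasoning, $\liminf m_b\ge u(a)$ for every $b$ taken infinitely often. Total payoff equals $\sum_bn_bm_b$ up to a constant, and (3.1) follows. ∎

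## C Proof of Theorem 2

We first study one action, with smooth prior density $\rho$, record $\alpha$, size $n$, mean $m$ and index $G=G(\alpha)$. Constants do not depend on $\delta$ or $L$.

Write $V=v(\theta)$. A possibly randomized stopping time $\tau\ge1$ has *duration*
$$T(\theta)=\mathbb E_\theta\Big[\sum_{j=0}^{\tau-1}\delta^j\Big]\in\Big[1,\frac1{1-\delta}\Big].$$
Randomization does not raise the index, and the supremum defining it is attained. Thus
$$\mathbb E_0[\rho T(V-G)]\le0\quad\text{for every }\tau,\text{ with equality for an optimal }\tau.\tag{C.1}$$

**Lemma C.1.**

1. *$\mathbb E_0[((V-G)^+)^2]\le C(1-\delta)$.*
2. *$\Pr_0(V>\gamma)\ge c(1-\delta)(\gamma-m)$ for every $\gamma\in[0,G]$.*
3. *For large $\Lambda$, $G\le1-\varepsilon$ implies $n\ge c\Lambda$, and $G\ge m+\varepsilon$ implies $n\le C\Lambda$.*
4. *$\mathbb E_0[T(V-G)^+]\le Cn^{-1/5}\,\mathbb E_0T$ for every measurable $T$ with values in $[1,1/(1-\delta)]$.*

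*Proof.* For part 1, stop when the cumulative sum of $v(y)-G$ first becomes nonpositive. All stopped partial sums are at least $-1$, so summation by parts gives $T(V-G)\ge-1$.

If $V>G$, the probability of never stopping is the reciprocal of the mean first strict ascending ladder epoch (Feller, 1971, Section XII.2). Steps are at most one, so Wald's identity shows that this probability is at least $V-G$. Hence
$$T(V-G)\ge\frac{((V-G)^+)^2}{1-\delta}-1$$
for every $\theta$. Now apply (C.1).

For part 2, an optimal $\tau$ satisfies $\mathbb E_0[\rho T(V-\gamma)^+]\ge\mathbb E_0[\rho T(\gamma-V)^+]$. The left side is at most $\max\rho\cdot\Pr_0(V>\gamma)/(1-\delta)$. The right side is at least $\min\rho\cdot(\gamma-m)$.

For part 3, use the exponential weights. With probability at least $e^{-Cn}$, one entry $y^+$ has weight above $2n/\varepsilon$ and all other weights are below one. Then $V\ge1-\varepsilon/2$, so part 1 gives the first claim. The event $V>m+\varepsilon$ says that a combination of the $n$ weights, with bounded coefficients and mean $-n\varepsilon$, is positive. Its probability is at most $e^{-cn}$ by Bernstein's inequality. Part 2 gives the second claim.

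For part 4, we may assume $n$ is large. Let $h=n^{-1/5}$ and $\Psi(x)=\Pr_0(V>x)$. The Dirichlet density is log-concave, so $\Psi$ is log-concave (Prékopa, 1973). Taking $\tau=1$ shows that $G\ge m-C/n$. Therefore
$$\Psi(G+2h)\le\Psi(G+h)\,\frac{\Psi(m+h/2)}{\Psi(m-h/2)}\le\frac{C(1-\delta)}{h^2}\cdot\frac C{h^2n}\le Ch(1-\delta),$$
by part 1 and Chebyshev's inequality. Finally, $\mathbb E_0[T(V-G)^+]\le2h\,\mathbb E_0T+\Psi(G+2h)/(1-\delta)$. ∎

**Lemma C.2.** *There is a constant $C$ such that, with $\zeta_n=Cn^{-1/5}$, the following hold for all $\delta$ and $\alpha$.*

1. *$(n+1)G(\alpha+e_y)\ge nG+v(y)-\zeta_n$ for every $y$.*
2. *$G(\alpha+e_{y^-})\le\max\{G,\zeta_n\}$.*
3. *If $|Y|=2$ and $G\ge\zeta_n$, then $G(\alpha+e_{y^-})\le G-(G-\zeta_n)(1-G)/n$.*

*Proof.* We use the representation (A.1). An agent with record $\alpha+e_y$ can privately draw $Q$ and *mark* each later occurrence of $y$ with probability $Q$. Given $(\theta,B)$, each draw is then marked with probability $B$, and the unmarked draws are independent with distribution $\theta$.

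For part 1, let $\tau$ be optimal for $\alpha$, with duration $T$. At $\alpha+e_y$, apply $\tau$ to the unmarked draws, and let $T'$ be the resulting duration given $(\theta,B)$. Then
$$T\le T'\le\frac T{1-B}.$$
The first inequality holds because the new rule stops no earlier. The second holds because each unmarked draw takes $1/(1-B)$ periods in expectation, starting no earlier than the corresponding draw under $\tau$.

The ratio $W=\rho(\theta')T'/(\rho(\theta)T)$ therefore satisfies
$$W\ge c,\qquad|W-1|\le\frac{CB}{1-B},\qquad|(1-B)W-1|\le CB.$$
Let $\bar{\mathbb E}$ be expectation reweighted by $\rho(\theta)T(\theta)$. Under it, $B$ is still $\mathrm{Beta}(1,n)$ and independent of $\theta$. By (C.1) and Lemma C.1(4), $\bar{\mathbb E}[V-G]=0$ and $\bar{\mathbb E}|V-G|\le Cn^{-1/5}$. Using the new rule gives
$$G(\alpha+e_y)-G\ge\frac{\bar{\mathbb E}[(1-B)W(V-G)]+(v(y)-G)\,\bar{\mathbb E}[BW]}{\bar{\mathbb E}W}.$$
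The first term in the numerator equals $\bar{\mathbb E}[((1-B)W-1)(V-G)]=O(n^{-6/5})$. Also $\bar{\mathbb E}[BW]=1/(n+1)+O(n^{-2})$ and $\bar{\mathbb E}W=1+O(1/n)$. Part 1 follows.

For parts 2 and 3, let $y=y^-$. Let $T'=T'(\theta')$ now be the duration of an optimal rule for $\alpha+e_y$, and let $\gamma\ge G$. Fix $B$, so that the marks are independent of $\theta$.

Number the unmarked draws $j=0,1,\dots$. Draw $j$ has discounted weight $\delta^jd_j$, with $d_j=0$ if the rule stops before it. The $d_j\in[0,1]$ are nonincreasing, and each is determined by the marks and the earlier unmarked draws. So $(1-B)T'$ is the average over $z\in[0,1]$ of the durations of the randomized stopping times $\min\{j:d_j\le z\}$, some of which may be zero. By (C.1),
$$\mathbb E_0[\rho(\theta)T'(V-\gamma)\mid B]\le0.$$

We have $e^{-CB}\le\rho(\theta')/\rho(\theta)\le e^{CB}$. Splitting $V-\gamma$ into positive and negative parts and using Lemma C.1(4), we get
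$$\mathbb E_0[\rho(\theta')T'(V-\gamma)\mid B]\le CB\,\mathbb E_0[T'(V-\gamma)^+\mid B]\le\zeta_nB\,\mathbb E_0[\rho(\theta')T'\mid B].$$
Since $v(\theta')-\gamma=(1-B)(V-\gamma)-B\gamma$, it follows that
$$\big(G(\alpha+e_y)-\gamma\big)\,\mathbb E_0[\rho(\theta')T']\le-(\gamma-\zeta_n)\,\mathbb E_0[B\rho(\theta')T'].\tag{C.2}$$
Taking $\gamma=\max\{G,\zeta_n\}$ proves part 2.

With two outcomes, (A.1) gives $\mathbb E_0[B|\theta']\ge(1-v(\theta'))/n$. Weighted by $\rho(\theta')T'$, the mean of $1-v(\theta')$ is $1-G(\alpha+e_y)$, which is at least $1-G$ when $G\ge\zeta_n$. Taking $\gamma=G$ in (C.2) proves part 3. ∎

**Lemma C.3.** *Under the hypotheses of Theorem 2, for large $\Lambda$ and every action $a$,*
$$\Pr[G_a<u(a)-4\varepsilon\text{ at some date}]\le\exp\big(-\Lambda e^{-C(L+1)}\big).$$

*Proof.* We may assume $u(a)>4\varepsilon$.

**Step 1:** Suppose $a$ is taken at a history with $\gamma=G_a\in[\varepsilon/2,\,u(a)-2\varepsilon]$. Every index is then at most $\gamma$. By Lemma C.1(3), every record has size at least $c\Lambda$, so $\zeta_{n_b}<\varepsilon/2$ for all $b$.

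Consider a favorable continuation with $M=\lceil6(L+1)/\varepsilon^3\rceil$. By Lemma C.2(2), the other indices stay at or below $\gamma$. Let $n$ be the initial size of the record of $a$. By Lemma C.2(1), after $j\ge1$ outcomes have been credited to $a$,
$$(n+j)G_a\ge n\gamma+j\big(u(a)-3\varepsilon/2\big)>(n+j)\gamma.$$
Other actions can thus be taken only before the first such outcome, hence at most $k'$ times. By Lemma A.2, with probability at least $p=e^{-C(L+1)}$, the index $G_a$ never falls below $\gamma$.

**Step 2:** By Lemmas C.1(3) and C.2(1), an outcome that leaves an index at or below $1-\varepsilon$ lowers it by at most $C/\Lambda$. So there is $\Delta=C/\Lambda$ such that $k'+1$ outcomes cannot take $G_a$ from above $x$ to below $x-\Delta$, for any $x\le1-\varepsilon$. The initial index exceeds $1-\varepsilon$ when $\Lambda$ is large.

Let $x_i=u(a)-2\varepsilon-2i\Delta$ for $0\le i\le I=\lfloor\varepsilon/(2\Delta)\rfloor$. Let $t_i$ be the first date at which $a$ is taken with $G_a\le x_i$. At most $k'+1$ outcomes are credited to $a$ from one use to the next, so $G_a\ge x_i-\Delta$ up to and including date $t_i$.

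Thus $t_{i+1}<\infty$ requires $G_a$ to fall below its value at $t_i$. Step 1 gives $\Pr(t_I<\infty)\le(1-p)^I\le e^{-cp\Lambda}$. If $t_I=\infty$, then $G_a\ge x_I-\Delta\ge u(a)-4\varepsilon$ at all dates. ∎

*Proof of Theorem 2.* Apply Lemma C.3 to $a^*$. Outside its exceptional event, every action $b$ has $G_b\ge u^*-4\varepsilon$ whenever it is taken. By Lemma C.1(3), at those dates either $m_b\ge u^*-5\varepsilon$ or $n_b\le C\Lambda$. Hence
$$n_bm_b\ge(u^*-5\varepsilon)n_b-C\Lambda.$$
At most $k'+1$ outcomes are credited to $b$ before its next use, so this holds at all dates after enlarging $C$. Sum over $b$ and replace $\varepsilon$ by $\varepsilon/5$. ∎

## D Proof of Theorem 3

For part 1, apply Theorem 2 with $\varepsilon<p_h-p_m$. If $\Lambda\ge e^{CL}$ with $C$ large, the exceptional probability is at most $e^{-\sqrt\Lambda}\le1/\Lambda$. Outside the exceptional event, the manager almost surely invests infinitely often. By Theorem 1 his average payoff then converges to $p_h$, the highest possible success probability.

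For part 2, let $\underline\gamma=(p_l+p_m)/2$ and $\bar\gamma=(1+p_h)/2$. By Lemma C.1(3), there is $c_0>0$ such that an index at or below $(1+\bar\gamma)/2$ requires size at least $c_0\Lambda$. We choose further constants $C_0,C_1,c_1,\varepsilon,C_2$ in that order, and then take $\Lambda$ large. Put $\ell=\lceil C_2\log\Lambda\rceil$. Setting $c=1/(2C_2)$ in the theorem ensures that $\ell\le L$.

Let $\xi_1,\xi_2,\dots$ be independent uniform variables, and let the $j$th investment succeed when $\xi_j$ is below its success probability. Consider the event that:

- (a) $G_0\ge\underline\gamma$ at all dates;
- (b) for every $j\ge c_0\Lambda/2$, the fractions of $\xi_1,\dots,\xi_j$ below $p_l$ and below $p_h$ are within $\varepsilon$ of $p_l$ and $p_h$, respectively;
- (c) among any $\ell$ consecutive $\xi_j$ starting at a position $j\le C_1\Lambda$, the fraction below $p_l$ is at most $p_l+\varepsilon$.

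The index $G_0$ depends only on production outcomes, so Lemma C.3 for the problem with production alone controls (a). Hoeffding's inequality controls (b) and (c). The event therefore fails with probability at most $e^{-\Omega(\Lambda)}+C_1\Lambda e^{-2\varepsilon^2\ell}$, which is at most $1/\Lambda$ for large $C_2$. We work on this event.

Call a spell of consecutive investments *early* if $G_0>\bar\gamma$ during it, and *late* otherwise. Every early investment has $G_1>\bar\gamma$. By (b) and Lemma C.1(3), there are at most $C_0\Lambda$ of them.

Suppose all late investments so far had success probability $p_l$. If $n_1\ge C_1\Lambda$, then (b) gives $m_1\le p_l+2\varepsilon+C_0/C_1$. For large $C_1$ and small $\varepsilon$, Lemma C.1(3) gives $G_1<\underline\gamma$. By (a), the manager never invests again. It therefore suffices to show that a late spell starting with $n_1<C_1\Lambda$ lasts at most $\ell$ periods.

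During such a spell, let $\gamma=G_0\in[\underline\gamma,\bar\gamma]$. Initial indices exceed $\bar\gamma$, so the spell follows a period of production. That period lowered $G_0$ by at most $C/\Lambda$. Hence $G_1\le\gamma+C/\Lambda$ at the start of the spell, and $n_1\ge c_0\Lambda$.

Let $P$ be the Beta posterior of the success probability $\theta$ of investment at that date, and let $x$ be its mode. By (b), $x\in[p_l-\varepsilon,p_h+\varepsilon]$. The density is at least one at $x$. Its logarithm has slope at most $C\Lambda$ in absolute value on any fixed compact subinterval of $(0,1)$.

Lemma C.1(1) gives $P(\theta>G_1+1/\Lambda)\le C\Lambda^2e^{-\Lambda}$. By the slope bound, moving the threshold by $O(1/\Lambda)$ changes this probability by at most a constant factor. The slope bound also gives a lower bound, so
$$c\Lambda^{-1}e^{-C\Lambda(\gamma-x)^+}\le P(\theta>\gamma)\le C\Lambda^2e^{-\Lambda}.\tag{D.1}$$
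Therefore $\gamma\ge x+c_1$, where $c_1>0$ does not depend on $\varepsilon$.

Suppose the spell lasts more than $\ell$ periods. Its first $\ell$ investments have success probability $p_l$. By (c), their success fraction satisfies $r\le x+2\varepsilon$. For $\theta\ge x+c_1$ and $|\theta_0-x|\le\varepsilon$, we claim that
$$r\log\frac\theta{\theta_0}+(1-r)\log\frac{1-\theta}{1-\theta_0}\le-c_1^2.$$
For small $\varepsilon$, the left side is largest at $r=x+2\varepsilon$ and $\theta=x+c_1$. At $\varepsilon=0$ this value is at most $-2c_1^2$ by Pinsker's inequality. The claim follows by uniform continuity.

Since $P(|\theta-x|\le\varepsilon)\ge1/2$, the posterior $P'$ after these $\ell$ investments satisfies
$$P'(\theta>\gamma)\le2e^{-c_1^2\ell}P(\theta>\gamma)\le C\Lambda^{2-c_1^2C_2}e^{-\Lambda}.$$
On the other hand, the mean of $P'$ is at most $\gamma-c_1/2$, because $\ell=o(n_1)$. The index is still at least $\gamma$, because the spell continues. Lemma C.1(2) gives $P'(\theta>\gamma)\ge ce^{-\Lambda}$. This is a contradiction when $C_2>2/c_1^2$ and $\Lambda$ is large. ∎

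## E Proof of Proposition 1

Here constants may depend on the environment. Identify each $\theta_a$ with its success probability, and let the integer $K$ bound the absolute values of the partial derivatives of $\log\rho$. Let $G^+$ and $G^-$ be the single-action indices for prior densities proportional to $e^{K\theta}$ and $e^{-K\theta}$.

If $f$ is positive and nondecreasing, then $f(\theta)(\theta-\gamma)\ge f(\gamma)(\theta-\gamma)$. So multiplying a density by $f$ preserves the positivity of $\mathbb E[T(\theta-\gamma)]$ and cannot lower the index. The function $(1-\theta)^{2K}e^{2K\theta}$ is nonincreasing. Together with Lemma C.2(1), this gives
$$G^-(\alpha)\ge G^+(\alpha+2Ke_{y^-})\ge G^+(\alpha)-C/n.\tag{E.1}$$

**Lemma E.1.** *If $G^-(\alpha_a)>G^+(\alpha_b)$, then $b$ is not optimal.*

*Proof.* We adapt the interchange argument of Varaiya, Walrand and Buyukkoc (1985). Choose $\gamma$ strictly between the two indices, subtract it from all payoffs, and give each action its own stream of future outcomes.

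Let $\tau$ be the number of uses of $a$ until $G^-(\alpha_a)\le\gamma$. This rule solves the stopping problem with payoff $\theta_a-\gamma$ under the prior $e^{-K\theta}$. So the expected discounted payoff until $\tau$ is positive from every record reached before $\tau$. It remains positive under the agent's actual belief conditional on $\theta_b$ and the stream of $b$, because $\rho(\theta_a,\theta_b)e^{K\theta_a}$ is nondecreasing in $\theta_a$.

Take a strategy that starts with $b$, and number the uses of each action from zero. Let $d_j$ be the number of uses of $b$ before use $j$ of $a$, and let $d_i'$ be the number of uses of $a$ before use $i$ of $b$. These numbers are infinite if the use never occurs.

Consider taking $a$ for $\tau$ periods and then following the strategy, skipping its first $\tau$ uses of $a$. The gain is
$$\mathbb E\sum_{j<\tau}\delta^j(1-\delta^{d_j})(\theta_a-\gamma)-\mathbb E\sum_{i\ge0}\delta^i(\delta^{d_i'}-\delta^\tau)^+(\theta_b-\gamma).$$

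Given $\theta_b$ and the stream of $b$, the weights $1-\delta^{d_j}$ are positive, nondecreasing and predictable for the stream of $a$. The first term is thus a positive combination of continuation payoffs until $\tau$, so it is positive.

Given $\theta_a$ and the stream of $a$, the weights $(\delta^{d_i'}-\delta^\tau)^+$ are nonincreasing and predictable for the stream of $b$. They define a mixture of stopping rules. The conditional index of $b$ is at most $G^+(\alpha_b)<\gamma$, so the second expectation is nonpositive. The gain is therefore positive. ∎

*Proof of Proposition 1.* Write $G_a=G^-(\alpha_a)$. By (E.1) and Lemma E.1, for either ordering of the two actions,
$$b\text{ is taken only if }G_b\ge G_a-C/n_b.\tag{E.2}$$
From now on let $a=a^*$, let $b$ be the other action, and assume without loss that $u(b)<u(a)-8\varepsilon$.

We first compare the sizes of the records. Divide each spell of $b$ into blocks of length $\ell=\lceil2(L+1)/\varepsilon\rceil$. Complete any interrupted block by an auxiliary simulation of the environment in which $b$ continues. Each block's total payoff has conditional mean at most $\ell u(b)+L$.

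The supermartingale argument in Lemma A.2 shows that, with probability at least $1-e^{-c\Lambda}$, the first $j$ blocks pay at most $j\ell(u(b)+\varepsilon)+\Lambda$ for every $j$. At any date, at most $n_a$ blocks are incomplete. Hence, with this probability, at all dates
$$n_bm_b\le(u(b)+\varepsilon)n_b+C(n_a+\Lambda).\tag{E.3}$$
If (E.3) holds and $G_b\ge u(b)+3\varepsilon$, then Lemma C.1(3) gives $n_b\le C(n_a+\Lambda)$.

Now suppose (E.3) holds at a date when $a$ is taken with $\gamma=G_a\in[u(a)-4\varepsilon,\,u(a)-2\varepsilon]$. By (E.2), $G_b\le\gamma+C/n_a$, and both sizes are at least $c\Lambda$. Let $\nu$ be the current value of $n_b$.

Along a favorable continuation, $G_a\ge\gamma$ by Lemma C.2(1). So $b$ is taken only when $G_b\ge\gamma-C/\nu\ge u(b)+3\varepsilon$. If it is taken at all, then at the starting date $\nu\le Cn_a$, and hence $G_b\le\gamma+C/\nu$. By Lemma C.2(3), each of its failures lowers $G_b$ by at least $c/n_b$. Thus $b$ is taken a bounded number of times. By Lemma A.2, $G_a$ never falls below $\gamma$ with probability at least some constant $p>0$.

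Step 2 of Lemma C.3 now shows that $G_a\ge u^*-4\varepsilon$ at all dates, except with probability $e^{-c\Lambda}$, including the event that (E.3) fails. The final argument of Appendix C applies with (E.2) in place of the index rule, since the error $C/n_b$ is below $\varepsilon$ once $n_b\ge\Lambda$. Rescaling $\varepsilon$ completes the proof. ∎
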